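\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{On the Rellich eigendecomposition of para-normal matrices in several variables and its optimal Puiseux index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbarino and Noferini proved that an $n\times n$ matrix which is analytic and Hermitian on the unit circle has a unitary eigendecomposition that is analytic in $z^{1/N}$, with $N$ at most Landau's function $L(n)$. We extend their theorem to normal matrices on the torus $\T^d$, for every $d$. A unitary eigendecomposition analytic in $z_1^{1/N},\dots,z_d^{1/N}$ exists for some $N$ if and only if an explicit ideal of minors is locally principal and the Chern numbers of the eigenprojections vanish. Both conditions are automatic for $d=1$. We then study the optimal bound $N(n,d)$ on $N$. It equals $L(n)$ for all $n$ if and only if $d\le 6$, and
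\[
\log N(n,d)\sim\sqrt{n\log n+d^2/4}\qquad\text{as } n+d\to\infty \text{ with } n\ge4,
\]
whereas $N(n,d)\le4$ for $n\le3$. The lower bounds already hold for para-Hermitian Laurent polynomials. Finally, every analytic normal matrix on a compact manifold has a global analytic unitary eigendecomposition after blow-ups and a finite covering.
\end{abstract}

\textbf{Keywords:} para-Hermitian, para-normal, analytic eigendecomposition, Rellich's theorem, Landau's function, vector bundles on tori

\textbf{MSC:} 15A23, 15A54, 47A55, 55R25

\section{Introduction}

By a classical theorem of Rellich \cite{Rellich}, a Hermitian matrix that depends analytically on one real parameter has analytic eigenvalues and an analytic orthonormal basis of eigenvectors. If the matrix is periodic, its eigenvalues need not have the same period. Completing an analysis begun in \cite{Weiss}, Barbarino and Noferini \cite{BN} showed that a bounded multiple of the period always suffices. Let $L(n)$ be the largest order of a permutation of $n$ objects.

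\begin{theorem}[Barbarino--Noferini]\label{thm:BN}
Let the $n\times n$ matrix $A(z)$ be Hermitian on the unit circle and analytic there in $z^{1/M}$. Then, for some $N\le L(n)$, we have $A=UDU^*$ on the circle, with $U$ unitary, $D$ real diagonal, and both analytic in $z^{1/(MN)}$.
\end{theorem}

Our goal is to find the sharp form of Theorem \ref{thm:BN} in any number $d$ of variables, and for normal matrices. We characterize when the decomposition exists, and we show that for $n\ge4$ the optimal bound $N(n,d)$ that replaces $L(n)$ satisfies
\begin{equation}\label{eq:main}
\log N(n,d)\sim\sqrt{n\log n+d^2/4}\qquad (n+d\to\infty),
\end{equation}
with no relation assumed between $n$ and $d$. The first term comes from permutations of the eigenvalues, as on the circle. The second comes from the eigenvectors. There are $4\times4$ matrices whose eigenvalues and eigenprojections are analytic on the torus, but whose eigenvectors require $N$ to be divisible by every prime $p\le(d-1)/2$.

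We have two motivations. Para-Hermitian matrices in several variables occur as spectral densities of multidimensional signals and as Bloch Hamiltonians of lattice models, where extracting $N$-th roots of the variables means enlarging the period. In addition, multiparameter perturbation theory is mostly local, and Parusi\'nski and Rond \cite{PR} pose the problem of finding a satisfactory global theorem. We give one for tori and, up to blow-ups, one for all compact manifolds.

Section \ref{sec:bg} contains definitions, earlier work and the classical results that we use. In Section \ref{sec:evd} we prove the existence criterion (Theorem \ref{thm:exist}) and the optimal bounds (Theorem \ref{thm:index}). Section \ref{sec:blow} treats the matrices that fail the criterion, and Section \ref{sec:concl} concludes.

\section{Background material}\label{sec:bg}

Write the points of $\T^d=(S^1)^d$ as $z=(e^{\ii\theta_1},\dots,e^{\ii\theta_d})$. Let $\HH_N$ be the ring of complex-valued real-analytic functions of $\theta\in\R^d$ that are $2\pi N$-periodic in each variable. These are the Laurent series in $z_1^{1/N},\dots,z_d^{1/N}$ with exponentially decaying coefficients. As in \cite{BN}, the para-Hermitian conjugate $A^P$ of a matrix over $\HH_N$ is determined by $A^P(\theta)=A(\theta)^*$ for real $\theta$.

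\begin{definition}
A matrix $A\in\HH_M^{n\times n}$ is para-Hermitian if $A^P=A$, para-unitary if $AA^P=I$, and para-normal if $AA^P=A^PA$. A positive integer $N$ is an \emph{index} of $A$ if $A=UDU^P$ with $U,D\in\HH_N^{n\times n}$, $U$ para-unitary and $D$ diagonal. We call $A$ \emph{decomposable} if it has an index. We denote by $N(n,d)$ the supremum of the least index over all decomposable $A\in\HH_1^{n\times n}$.
\end{definition}

If $A$ is para-Hermitian, then $D$ is automatically real. The substitution $\theta\mapsto M\theta$ reduces matrices over $\HH_M$ to matrices over $\HH_1$.

\begin{question}\label{q}
Which para-normal matrices are decomposable, and how large is $N(n,d)$?
\end{question}

For Hermitian matrices on the circle we have Theorem \ref{thm:BN}; see \cite{Barb} for the singular value decomposition. In several variables, diagonalization can fail even locally. It holds locally after blow-ups \cite{KP,Rainer}, and without them if the discriminant is a monomial times a unit \cite{PR}. Grandjean \cite{Grandjean} obtained it from the principality of a Fitting ideal built from the quadrics $Av\wedge v$. Dai, Liang, Lu and Zhi \cite{DLLZ} characterized it, over formal power series, by the splitting of the minimal polynomial and the regularity of the spectral projections. Our local Lemma \ref{lem:local} is a variant of Grandjean's idea. It uses instead the minors that express the discriminant as a sum of squares \cite{Parlett}.

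On the global side, it is well known in the theory of Bloch bundles that Chern classes obstruct periodic frames, and that they are the only obstruction when the rank is large compared with $d$ \cite{DL}. Belegradek and Kapovitch \cite[Theorem 4.4]{BK} proved that an oriented real vector bundle on a torus with vanishing rational characteristic classes becomes trivial on a finite cover. Their argument passes to a new cover in each dimension, which is too costly for \eqref{eq:main}. Our main technical contribution is Proposition \ref{prop:triv}, an asymptotically optimal version of their result for complex bundles.

\subsection{Vector bundles, homotopy groups and prime numbers}

All bundles are complex, and triviality is meant topologically. A bundle is \emph{Chern-trivial} if its rational Chern classes vanish in positive degrees. This property is preserved by pullbacks, and it can be tested on a finite cover. By Chern--Weil theory, the range of a smooth orthogonal projection $\Pi$ on a torus is Chern-trivial if and only if its \emph{Chern numbers} vanish. Up to normalization, these are the integrals of $\tr\big(\Pi\,(\mathrm d\Pi)^{2r}\big)$ over the coordinate subtori of dimension $2r$, for $r\ge1$. Bundles of rank $m$ on $S^k$ are classified by $\pi_k(BU(m))=\pi_{k-1}(U(m))$, and the Chern-trivial ones correspond to the elements of finite order.

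Let $X$ be a finite complex and let $g:X\to U(m)$ be continuous. Denote by $E_g$ the bundle on $X\times S^1$ that has a frame $\Phi_t$ over $X\times[0,2\pi]$ with $\Phi_{2\pi}=\Phi_0\,g$. Every bundle on $X\times S^1$ that is trivial on $X\times\{1\}$ has this form. The bundle $E_g$ depends only on the homotopy class of $g$, and it is trivial if and only if $g$ is null-homotopic. Its pullback under $(x,z)\mapsto(f(x),z^N)$ is $E_{(g\circ f)^N}$.

We use the following results of Bott \cite{Bott}, Serre \cite{Serre}, James \cite{James} and Toda \cite{Toda,TodaBook}.

\begin{theorem}\label{thm:classical}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] $\pi_j(U(m))$ is torsion-free for $j<2m$, and $\pi_j(S^{2i+1})$ is finite for $j>2i+1$.
\item[(b)] $\pi_{2p}(S^3)$ has an element of order $p$. The groups $\pi_4(S^3)$, $\pi_5(S^3)$ and $\pi_7(S^3)$ have order $2$.
\item[(c)] Let $i\ge1$, $j>2i+1$, and let $\beta\in\pi_j(S^{2i+1})$ be $p$-primary. Then $p^2\beta$ is the double suspension of a $p$-primary element of $\pi_{j-2}(S^{2i-1})$. If $j<2pi$, then so is $\beta$ itself.
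\end{enumerate}
\end{theorem}

The letter $p$ always denotes a prime. Landau's theorem \cite{Landau} and the prime number theorem give
\begin{equation}\label{eq:pnt}
\log L(n)\sim\sqrt{n\log n},\qquad \sum_{p\le x}\log p\sim x,\qquad \sum_{p\le x}p\sim\frac{x^2}{2\log x},\qquad \sum_{p\le x}\frac{\log p}{p}\sim\log x .
\end{equation}
Throughout the paper we set
\[
Q_d=\prod_{p\le (d-1)/2}p,\qquad \tau_d=\sum_{p\le(d-1)/2}p .
\]

\section{Unitary eigendecompositions of matrices that are normal on the torus}\label{sec:evd}

\subsection{The local criterion and the eigenbundles}

Let $X$ be a connected real-analytic manifold, and let $A:X\to\C^{n\times n}$ be analytic with normal values. Let $s$ be the largest number of distinct eigenvalues of $A(x)$ for $x\in X$, and put
\[
\omega_A=I\wedge A\wedge\dots\wedge A^{s-1}:\ X\to\textstyle\bigwedge^s\C^{n\times n}.
\]
The coordinates of $\omega_A$ are the $s\times s$ minors of the $n^2\times s$ matrix with columns $I,A,\dots,A^{s-1}$. The matrix $A(x)$ has $s$ distinct eigenvalues exactly on the dense open set $X_0=\{\omega_A\ne0\}$.

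\begin{definition}
The matrix $A$ is \emph{principal at} $x_0$ if one coordinate of $\omega_A$ divides all the others in the ring of complex-valued analytic germs at $x_0$. It is \emph{principal} if this holds at every point.
\end{definition}

\begin{lemma}\label{lem:local}
The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is principal at $x_0$.
\item[(ii)] Near $x_0$ we have $A=\sum_{k=1}^s\lambda_k\Pi_k$, with analytic functions $\lambda_k$ and analytic nonzero orthogonal projections $\Pi_k$ whose sum is $I$.
\item[(iii)] Near $x_0$ the matrix $A$ has an analytic unitary eigendecomposition.
\end{enumerate}
The germs of the pairs $(\lambda_k,\Pi_k)$ are unique up to order.
\end{lemma}

\begin{proof}
To pass from (iii) to (ii), group the identical diagonal entries; there are $s$ groups because $X_0$ is dense. To pass from (ii) to (iii), apply the Gram--Schmidt process to suitable columns of each $\Pi_k$. If (ii) holds, then
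\[
\omega_A=\prod_{k<l}(\lambda_l-\lambda_k)\;\Pi_1\wedge\dots\wedge\Pi_s .
\]
The last factor does not vanish at $x_0$, so (i) holds. On $X_0$ the pairs in (ii) are the distinct eigenvalues and their spectral projections, so uniqueness follows from the identity theorem.

Assume (i). Then $\omega_A=f\eta$ near $x_0$, with $f$ scalar and $\eta$ analytic and nowhere zero. By continuity $\eta(x)$ is a decomposable $s$-vector. It therefore defines an analytic family of $s$-dimensional subspaces $\mathcal B(x)\subseteq\C^{n\times n}$. For $x\in X_0$, the space $\mathcal B(x)=\C[A(x)]$ is a commutative algebra that is closed under $*$ and contains $I$ and $A(x)$. These are closed conditions, so they hold for all $x$ near $x_0$.

In particular, $\mathcal B(x_0)$ is spanned by $s$ mutually orthogonal projections. Hence there is an analytic section $B(x)\in\mathcal B(x)$ such that $B(x_0)$ has $s$ distinct eigenvalues. Let $\Pi_k(x)$ be the Riesz projections of $B(x)$ for small circles around these eigenvalues. They are analytic and nonzero, their sum is $I$, and they are orthogonal because $B(x)$ is normal. They are polynomials in $B(x)$, so they form a basis of $\mathcal B(x)$. Thus (ii) holds with $\lambda_k=\tr(A\Pi_k)/\tr\Pi_k$.
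\end{proof}

Now let $A\in\HH_1^{n\times n}$ be para-normal and principal on $X=\R^d$. The germs $(\lambda_k,\Pi_k)$ form a covering space of $\R^d$, so they extend to $s$ global pairs. The group $\Z^d$ permutes these pairs through the translations $\theta\mapsto\theta+2\pi\gamma$. Let $\Gamma_k\subseteq\Z^d$ be the stabilizer of the $k$-th pair, let $\ell_k=[\Z^d:\Gamma_k]$ be the length of its orbit, and let $m_k$ be the rank of $\Pi_k$. Then
\begin{equation}\label{eq:orbits}
\ell_k\Z^d\subseteq\Gamma_k,\qquad \sum_{\text{one $k$ per orbit}}\ell_km_k=n .
\end{equation}
The range of $\Pi_k$ is a bundle $F_k$ on the torus $\R^d/2\pi\Gamma_k$, which we call an \emph{eigenbundle} of $A$.

\begin{lemma}\label{lem:frames}
In this setting, $N$ is an index of $A$ if and only if, for every $k$, we have $N\Z^d\subseteq\Gamma_k$ and the pullback of $F_k$ to $\R^d/2\pi N\Z^d$ is trivial.
\end{lemma}

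\begin{proof}
If $A=UDU^P$ over $\HH_N$, then grouping the identical entries of $D$ gives the pairs $(\lambda_k,\Pi_k)$, and the columns of $U$ give periodic frames. Conversely, approximate a continuous $2\pi N$-periodic frame of $F_k$ uniformly by a trigonometric polynomial $G$ in $\theta/N$. Then $V=\Pi_kG$ has full column rank everywhere, and $V(V^*V)^{-1/2}$ is an orthonormal frame of $F_k$ over $\HH_N$. Together these frames form $U$.
\end{proof}

\subsection{Trivializing bundles on the torus by power maps}

The obstructions to trivializing a Chern-trivial bundle are torsion elements of the groups $\pi_j(U(m))$. We first bound their orders. We need a bound that is subquadratic in $j$ and uniform in $m$, so bounds that are quadratic in $m$, such as those in \cite{DT}, do not suffice. We do not try to optimize the exponent $5/3$ below.

\begin{lemma}\label{lem:exp}
For all $m,j\ge1$, the $p$-primary torsion of $\pi_j(U(m))$ is annihilated by $p^a$ for some integer $a\le 8j^{5/3}/p$. It is zero if $j<2p$.
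\end{lemma}

\begin{proof}
By Theorem \ref{thm:classical}(a) we may assume $j\ge2m$. For a finite abelian group $G$, let $v(G)$ be the least $a$ such that $p^a$ annihilates the $p$-primary part of $G$. If $G'\to G\to G''$ is exact, then $v(G)\le v(G')+v(G'')$.

\emph{Spheres.} Fix $k\ge1$ and consider the double suspensions between the groups $\pi_{k+2r+1}(S^{2r+1})$, $r\ge0$. The first group is zero. By Theorem \ref{thm:classical}(c), the step from $r-1$ to $r$ raises $v$ by at most $2$, and it does not raise $v$ if $k+1<2(p-1)r$. Hence, for $u>2i+1$,
\begin{equation}\label{eq:sphere}
v(\pi_u(S^{2i+1}))\le\frac{u-2i}{p-1},\qquad\text{and}\qquad v(\pi_u(S^{2i+1}))=0\ \text{ if } u<2p .
\end{equation}
For $0\le b\le i\le m$ let $V_{b,i}=U(i)/U(b)$. The fibrations $V_{b,i}\to V_{b,i+1}\to S^{2i+1}$ show that all the groups $\pi_j(V_{b,i})$ are finite. Together with \eqref{eq:sphere}, they also prove the last assertion of the lemma.

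\emph{Short Stiefel manifolds.} Put $w=\lceil j^{1/3}\rceil$ and $c=\lfloor j/(p-1)\rfloor$. Put $\delta_i=2$ if $1\le i\le j/(2p)$, and $\delta_i=0$ otherwise. We claim that, for $b\le i<\min(b+w,m)$,
\begin{equation}\label{eq:block}
v\big(p^c\pi_j(V_{b,i+1})\big)\le v\big(p^c\pi_j(V_{b,i})\big)+\frac{w^2}{p-1}+\delta_i .
\end{equation}
The group $\pi_{2i}(V_{b,i})$ is finite, and \eqref{eq:sphere} gives
\[
v(\pi_{2i}(V_{b,i}))\le\sum_{b\le r<i}\frac{2i-2r}{p-1}\le \frac{w^2}{p-1}.
\]
By the exact sequence of the fibration, there is a map $\sigma:S^{2i+1}\to V_{b,i+1}$ whose projection to $S^{2i+1}$ has degree $\Delta\ge1$, where the $p$-adic valuation of $\Delta$ is at most $w^2/(p-1)$.

Let $\alpha\in\pi_j(V_{b,i+1})$ be $p$-primary, with image $\beta\in\pi_j(S^{2i+1})$. The element $p^{\delta_i}\beta$ is a suspension (it is zero if $i=0$), so composing it with a map of degree $\Delta$ multiplies it by $\Delta$. Therefore $\Delta p^{\delta_i}\alpha-\sigma_*(p^{\delta_i}\beta)$ comes from $\pi_j(V_{b,i})$. Since $p^c\beta=0$ by \eqref{eq:sphere}, the element $\Delta p^{\delta_i}p^c\alpha$ comes from $p^c\pi_j(V_{b,i})$. This proves \eqref{eq:block}.

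\emph{Conclusion.} Summing \eqref{eq:block} gives, for $b<b'\le\min(b+w,m)$,
\[
v(\pi_j(V_{b,b'}))\le c+\frac{(b'-b)w^2}{p-1}+\sum_{b\le i<b'}\delta_i .
\]
Cut $[0,m]$ into $\lceil m/w\rceil$ such intervals and use the fibrations $U(b)\to U(b')\to V_{b,b'}$. As $m\le j/2$ and $j^{1/3}\le w\le2j^{1/3}$, we obtain
\[
v(\pi_j(U(m)))\le\frac{\lceil m/w\rceil j+mw^2}{p-1}+\frac jp\le\frac{7j^{5/3}}{2(p-1)}+\frac jp\le\frac{8j^{5/3}}p. \qedhere
\]
\end{proof}

The map $z\mapsto(z_1^p,\dots,z_d^p)$ has degree $p^k$ on each $k$-cell of $\T^d$. For large $p$ this is far more than is needed to remove one obstruction. We will factor this map through spaces that are not tori, so that the $k$ factors $p$ can be spent at different times.

An \emph{array} is a family $\nu=(\nu_{i,r})_{1\le i\le d,\ r\ge1}$ of positive integers with $\nu_{i,r+1}\mid\nu_{i,r}$. We write $\nu\mid\mu$ for entrywise divisibility. For $J\subseteq\{1,\dots,d\}$, let $S^J=\bigwedge_{i\in J}S^1$ be the smash product of circles based at $1$. It is a sphere of dimension $|J|$.

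\begin{lemma}\label{lem:spaces}
There are CW complexes $X_\nu$, cellular maps $\phi_{\nu,\mu}:X_\nu\to X_\mu$ for $\nu\mid\mu$, and maps $q^\nu_J:X_\nu\to S^J$ for $J\neq\emptyset$, with the following properties.
\begin{enumerate}
\item[(a)] $\phi_{\nu,\nu}$ is the identity, and $\phi_{\mu,\kappa}\phi_{\nu,\mu}=\phi_{\nu,\kappa}$.
\item[(b)] $X_\nu$ has exactly one cell $e_J$ for each $J\subseteq\{1,\dots,d\}$, of dimension $|J|$. The map $\phi_{\nu,\mu}$ sends $e_J$ into $\bigcup_{J'\subseteq J}e_{J'}$. The map $q_J^\nu$ sends $e_J$ homeomorphically onto the complement of the base point, and it sends $e_{J'}$ to the base point unless $J'\supseteq J$.
\item[(c)] If $J=\{i_1>\dots>i_k\}$, then $q_J^\mu\phi_{\nu,\mu}=\psi_Jq_J^\nu$ for a based self-map $\psi_J$ of $S^J$ of degree
\[
\deg_J(\nu,\mu)=\prod_{r=1}^k\mu_{i_r,r}/\nu_{i_r,r}.
\]
\item[(d)] If $\nu_{i,r}=\nu_i$ and $\mu_{i,r}=\mu_i$ do not depend on $r$, then $X_\nu=X_\mu=\T^d$ and $\phi_{\nu,\mu}(z)=(z_i^{\mu_i/\nu_i})_{i}$.
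\end{enumerate}
\end{lemma}

\begin{proof}
We construct spaces $X^j_\nu$ with these properties for the variables $1,\dots,j$, for all arrays at once, starting from a point when $j=0$. Let $\nu^+$ be the array $\nu^+_{i,r}=\nu_{i,r+1}$, so that $\nu^+\mid\nu$. Define
\[
X_\nu^j=\Big(X_\nu^{j-1}\ \sqcup\ \big(X^{j-1}_{\nu^+}\times S^1\big)\Big)\Big/\ (x,1)\sim\phi_{\nu^+,\nu}(x).
\]
The first piece contains the cells $e_J$ with $j\notin J$. The new cells are $e_{J\cup\{j\}}=e_J\times(S^1\setminus\{1\})$. On the first piece $\phi_{\nu,\mu}$ is already defined, and on the second piece we set
\[
\phi_{\nu,\mu}(x,z)=\big(\phi_{\nu^+,\mu^+}(x),\,z^{\mu_{j,1}/\nu_{j,1}}\big).
\]
This respects the gluing, by (a) for $j-1$.

If $j\notin J$, extend $q^\nu_J$ to the second piece by $q_J^\nu(x,z)=q^\nu_J(\phi_{\nu^+,\nu}(x))$. If $j\in J$, let $q_J^\nu$ send the first piece to the base point, and on the second piece set
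\[
q_J^\nu(x,z)=q^{\nu^+}_{J\setminus\{j\}}(x)\wedge z ,
\]
which is read as $z$ if $J=\{j\}$. Properties (a)--(c) pass from $j-1$ to $j$ by substitution in these formulas, with $\psi_J$ the smash product of the maps $z\mapsto z^{\mu_{i_r,r}/\nu_{i_r,r}}$. In case (d) we have $\nu^+=\nu$, so $X^j_\nu=X^{j-1}_\nu\times S^1$. Finally put $X_\nu=X_\nu^d$.
\end{proof}

A single map $\phi_{\nu,\mu}$ can double the dimension up to which a bundle is trivial.

\begin{lemma}\label{lem:double}
Let $\nu\mid\mu$ and $u\ge1$. Let $E$ be a Chern-trivial bundle of rank $m$ on $X_\mu$ that is trivial on the $u$-skeleton. Suppose that $\deg_J(\nu,\mu)$ annihilates the torsion of $\pi_{|J|-1}(U(m))$ whenever $u<|J|\le2u$. Then $\phi_{\nu,\mu}^*E$ is trivial on the $2u$-skeleton of $X_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spaces}(b), the cellular cochain dual to $e_J$ is pulled back from $S^J$, so it is a cocycle. Hence all cellular differentials of $X_\mu$ and $X_\nu$ vanish. Put
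\[
Y_\mu=X_\mu^{(2u)}/X_\mu^{(u)},\qquad W=\bigvee_{u<|J|\le2u}S^J\ \subseteq\ W'=\prod_{u<|J|\le2u}S^J .
\]
The cells of $W'$ outside $W$ have dimension at least $2u+2$. By cellular approximation, $[Y,W]\to[Y,W']$ is therefore bijective for every complex $Y$ of dimension at most $2u$. So the map $(q_J^\mu)_J:Y_\mu\to W'$ deforms to a map $h_\mu:Y_\mu\to W$. By Lemma \ref{lem:spaces}(b), $h_\mu$ is an isomorphism in homology. Both spaces are simply connected, so $h_\mu$ is a homotopy equivalence. The same holds for $\nu$. The bijection above and Lemma \ref{lem:spaces}(c) give
\[
h_\mu\phi_{\nu,\mu}\simeq\Big(\bigvee\psi_J\Big)h_\nu\qquad\text{on } Y_\nu.
\]

The restriction of $E$ to $X_\mu^{(2u)}$ is pulled back from $Y_\mu$, and hence from a bundle $E'$ on $W$. The map $X_\mu^{(2u)}\to W$ is injective in rational cohomology, so $E'$ is Chern-trivial. Its restriction to $S^J$ is thus classified by an element of finite order, which $\psi_J$ multiplies by $\deg_J(\nu,\mu)$. Therefore $(\bigvee\psi_J)^*E'$ is trivial, and the claim follows.
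\end{proof}

\begin{proposition}\label{prop:triv}
Let $E$ be a Chern-trivial bundle of rank $m$ on $\T^d$.
\begin{enumerate}
\item[(a)] If $m=1$, or if $d\le6$ and $m\ne2$, then $E$ is trivial. If $d\le6$ and $m=2$, then the pullback of $E$ under $z\mapsto(z_i^2)_i$ is trivial.
\item[(b)] For all integers $d\ge2$ and $h\ge0$ there is a positive integer $K=K(d,h)$, independent of $E$ and $m$, with
\[
\log K=O\big((d^{5/6}+h)\log^2d\big)
\]
and with the following property. If $n_1,\dots,n_d$ are positive multiples of $K$, and all but at most $h$ of them are multiples of $KQ_d$, then the pullback of $E$ under $z\mapsto(z_i^{n_i})_i$ is trivial. The implied constant is absolute.
\end{enumerate}
\end{proposition}

\begin{proof}
Every complex bundle is trivial on the $1$-skeleton.

(a) If $m=1$, or if $d\le6$ and $m\ge3$, the groups $\pi_{k-1}(U(m))$ with $k\le d$ are torsion-free. We then apply Lemma \ref{lem:double} repeatedly to the identity of $\T^d$. For $m=2$ the same argument gives triviality on the $4$-skeleton. Since $\pi_4(U(2))$ and $\pi_5(U(2))$ have order $2$, one more application, to the squaring map, finishes the proof.

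(b) Put
\[
R=\lceil\log_2d\rceil,\qquad a=\lceil8d^{5/6}\rceil,\qquad y=R(a+h),\qquad M=\prod_{p\le y}p^{\lceil8d^{2/3}/p\rceil},\qquad K=M^R .
\]
By \eqref{eq:pnt} and $y\ge d^{5/6}$, we have $\log M=O(y+d^{2/3}\log y)=O(y)$. This gives the bound on $K$.

For $2\le k\le d$, let $\varepsilon_k$ be the exponent of the torsion subgroup of $\pi_{k-1}(U(m))$. By Lemma \ref{lem:exp}, every prime factor $p$ of $\varepsilon_k$ satisfies $p\le(k-1)/2$, so it divides $Q_d$. Its multiplicity is at most $8k^{5/3}/p$. This number is at most $8kd^{2/3}/p$, and it is at most $a$ when $p>y$. Hence
\begin{equation}\label{eq:div}
\varepsilon_k\mid M^kQ_d^a\ \text{ for all $k\le d$},\qquad\text{and}\qquad \varepsilon_k\mid M^k\ \text{ if also } k\le y .
\end{equation}

Let $c_i=Q_d$ if $KQ_d\mid n_i$, and $c_i=1$ otherwise. For $0\le t\le R$ define the arrays
\[
\nu^t_{i,r}=\begin{cases}M^{R-t}c_i&\text{if } r\le(R-t)(a+h),\\ M^{R-t}&\text{otherwise,}\end{cases}\qquad\qquad \mu_{i,r}=n_i .
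\]
Then $\nu^R\mid\dots\mid\nu^0\mid\mu$, and all entries of $\nu^R$ equal $1$. By Lemma \ref{lem:spaces}, the given power map factors as
\[
\T^d=X_{\nu^R}\to X_{\nu^{R-1}}\to\dots\to X_{\nu^0}\to X_\mu=\T^d .
\]
Let $1\le t\le R$ and $J=\{i_1>\dots>i_k\}$. The ratio $\nu^{t-1}_{i,r}/\nu^t_{i,r}$ equals $Mc_i$ for $a+h$ consecutive values of $r$, all at most $y$, and it equals $M$ for the other values. So $\deg_J(\nu^t,\nu^{t-1})$ is a multiple of $M^k$. If $k>y$, then all those $a+h$ values of $r$ occur in the product, and at most $h$ of them have $c_{i_r}\neq Q_d$. In that case the degree is a multiple of $M^kQ_d^a$. By \eqref{eq:div}, the degree is always a multiple of $\varepsilon_k$.

Lemma \ref{lem:double} now shows, by induction on $t$, that the pullback of $E$ to $X_{\nu^t}$ is trivial on the $2^t$-skeleton. Since $2^R\ge d$, the proof is complete.
\end{proof}

\subsection{Existence of the unitary eigendecomposition}

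We can now answer the first half of Question \ref{q}.

\begin{theorem}\label{thm:exist}
A para-normal matrix $A\in\HH_1^{n\times n}$ is decomposable if and only if it is principal and the Chern numbers of its eigenprojections $\Pi_1,\dots,\Pi_s$ vanish. In that case its least index is at most
\begin{enumerate}
\item[(a)] $L(n)$, if $d\le6$ or if $A$ has $n$ distinct eigenvalues at some point;
\item[(b)] $K(d,\lfloor\log_2n\rfloor)\,L(n+\tau_d)$, for every $d\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas \ref{lem:local} and \ref{lem:frames}. Assume that they hold, so that every $F_k$ is Chern-trivial. We verify the criterion of Lemma \ref{lem:frames}.

(a) Put $\ell_k'=2\ell_k$ if $m_k=2$, and $\ell'_k=\ell_k$ otherwise. By Proposition \ref{prop:triv}(a), applied on $\R^d/2\pi\ell_k\Z^d$, the bundle $F_k$ becomes trivial on $\R^d/2\pi\ell_k'\Z^d$. So $N=\operatorname{lcm}_k\ell'_k$ is an index. By \eqref{eq:orbits}, the numbers $\ell_k'$, one for each orbit, have sum at most $n$. Hence $N\le L(n)$.

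(b) Let $h=\lfloor\log_2n\rfloor$, $K=K(d,h)$ and $N=K\operatorname{lcm}(Q_d,\ell_1,\dots,\ell_s)$. Fix $k$. By the Smith normal form, $\Z^d$ has a basis $b_1,\dots,b_d$ such that $\gamma_1b_1,\dots,\gamma_db_d$ is a basis of $\Gamma_k$, for some positive integers $\gamma_i$. Since $\prod\gamma_i=\ell_k\le n$, at most $h$ of the $\gamma_i$ exceed $1$. In the corresponding coordinates, the covering $\R^d/2\pi N\Z^d\to\R^d/2\pi\Gamma_k$ is $z\mapsto(z_i^{N/\gamma_i})_i$. All the exponents are multiples of $K$, and those with $\gamma_i=1$ are multiples of $KQ_d$. By Proposition \ref{prop:triv}(b), the pullback of $F_k$ is trivial. So $N$ is an index.

Finally, $N/K$ is the order of a permutation with one cycle of length $\ell_k$ for each orbit and one cycle of length $p$ for each $p\mid Q_d$. Hence $N/K\le L(n+\tau_d)$.
\end{proof}

For $d=1$ there are no Chern numbers, and a minor of least vanishing order divides all the others. Thus Theorem \ref{thm:exist} contains Theorem \ref{thm:BN}. For $d\ge2$ neither condition is automatic, as two standard examples show.

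\begin{example}\label{ex:two}
Consider
\[
A_1=\begin{bmatrix}\sin\theta_1&\sin\theta_2\\ \sin\theta_2&-\sin\theta_1\end{bmatrix},\qquad
A_2=\begin{bmatrix}f&\sin\theta_1-\ii\sin\theta_2\\ \sin\theta_1+\ii\sin\theta_2&-f\end{bmatrix},\qquad f=1+\cos\theta_1+\cos\theta_2 .
\]
The nonzero coordinates of $I\wedge A_1$ are constant multiples of $\sin\theta_1$ and $\sin\theta_2$, so $A_1$ is not principal at $0$. The matrix $A_2$ has simple eigenvalues everywhere, so it is principal. However, the direction of $(\sin\theta_1,\sin\theta_2,f)$ is a map $\T^2\to S^2$ of degree $\pm1$, so the Chern numbers of $A_2$ do not vanish.
\end{example}

\subsection{The optimal index}

We use two families of examples for the lower bounds. The first permutes the eigenvalues and is pseudo-circulant in the sense of \cite{BN}. The second has all its eigenvalues and eigenprojections over $\HH_1$.

\begin{lemma}\label{lem:cycle}
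For every $\ell\ge1$ there is an $\ell\times\ell$ para-Hermitian Laurent polynomial $C_\ell$ whose indices are exactly the multiples of $\ell$.
\end{lemma}

\begin{proof}
Let $Z$ have ones on the superdiagonal, $z_1$ in position $(\ell,1)$, and zeros elsewhere. Put $C_\ell=Z+Z^P$. For $w=e^{\ii(\theta_1+2\pi r)/\ell}$, $0\le r<\ell$, the vectors $\ell^{-1/2}(1,w,\dots,w^{\ell-1})^T$ form an orthonormal basis of eigenvectors. The eigenvalues $w+w^{-1}$ have least period $2\pi\ell$ in $\theta_1$.
\end{proof}

\begin{proposition}\label{prop:four}
For every $d$ there is a $4\times4$ para-Hermitian Laurent polynomial $G_d$ in $d$ variables whose indices are exactly the multiples of $Q_d$.
\end{proposition}

\begin{proof}
For $d\le4$ take $G_d=0$, so assume $d\ge5$. For each $p\mid Q_d$, choose $\alpha_p:S^{2p}\to SU(2)=S^3$ of order $p$ in $\pi_{2p}(S^3)$. Let $q_{2p}:\T^{d-1}\to S^{2p}$ be the map $z\mapsto z_1\wedge\dots\wedge z_{2p}$, and form the pointwise product
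\[
g=\prod_{p\mid Q_d}\alpha_p\circ q_{2p}:\ \T^{d-1}\to SU(2).
\]
Write $[N]$ for the map $z\mapsto(z_i^N)_i$. We claim that $[N]^*E_g=E_{(g\circ[N])^N}$ is trivial if and only if $Q_d\mid N$.

The $p$-th factor of $g\circ[N]$ is homotopic to $(N^{2p}\alpha_p)\circ q_{2p}$. So $g\circ[N]$ is null-homotopic if $Q_d\mid N$. Otherwise let $p$ be the least prime factor of $Q_d$ that does not divide $N$, and restrict to the subtorus $\T^{2p}$ where $z_i=1$ for $i>2p$. There the factors for larger primes are constant, and those for smaller primes are null-homotopic. Hence $(g\circ[N])^N$ restricts, up to homotopy, to $(N^{2p+1}\alpha_p)\circ q_{2p}$. The top cell of a torus splits off after one suspension, so the Puppe sequence shows that $q_{2p}^*:\pi_{2p}(U(2))\to[\T^{2p},U(2)]$ has trivial kernel. As $N^{2p+1}\alpha_p\ne0$ in $\pi_{2p}(U(2))=\pi_{2p}(SU(2))$, the claim follows.

It remains to realize $E_g$ as an eigenbundle. Let $\mathcal V$ be the real vector space of Hermitian matrices
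\[
H(c,T)=\begin{bmatrix}cI_2&T^*\\ T&-cI_2\end{bmatrix},\qquad c\in\R,\quad T\in\R\cdot SU(2).
\]
Since $H(c,T)^2=(c^2+\det T)I$, each nonzero element of $\mathcal V$ has one positive and one negative eigenvalue, both double. Put $t=\theta_d\in[0,2\pi]$. Define a continuous map $B:\T^d\to\mathcal V$ and a frame $\Phi_t$ of its $+1$ eigenspace by
\begin{align*}
B&=H(\cos t,\ g\sin t), & \Phi_t&=\begin{bmatrix}\cos(t/2)I_2\\ \sin(t/2)g\end{bmatrix} &&\text{for } t\le\pi,\\
B&=H(\cos t,\ I_2\sin t), & \Phi_t&=\begin{bmatrix}\cos(t/2)g\\ \sin(t/2)g\end{bmatrix} &&\text{for } t\ge\pi .
\end{align*}
As $\Phi_{2\pi}=-\Phi_0g$, the positive eigenbundle of $B$ is $E_{-g}\cong E_g$. If $Q_d\mid N$, a null-homotopy of $g\circ[N]$ deforms $B\circ[N]$ within $\mathcal V\setminus\{0\}$ to a function of $t$ alone. Both eigenbundles of $B\circ[N]$ are then trivial.

Let $G_d$ be a $\mathcal V$-valued trigonometric polynomial with $\|G_d-B\|_2<1$ everywhere. The segment from $B$ to $G_d$ avoids $0$, so their eigenbundles are isomorphic. The two eigenvalues of $G_d$ never meet, so they and their projections are defined over $\HH_1$. Lemma \ref{lem:frames} concludes the proof.
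\end{proof}

\begin{theorem}\label{thm:index}
The number $N(n,d)$ is finite for all $n,d\ge1$, and the following hold.
\begin{enumerate}
\item[(a)] $N(n,d)=L(n)$ for all $n$ if and only if $d\le6$.
\item[(b)] $\log N(n,d)\sim\sqrt{n\log n+d^2/4}$ as $n+d\to\infty$ with $n\ge4$.
\item[(c)] $N(n,d)\le4$ for $n\le3$ and all $d$.
\end{enumerate}
The same statements hold if $N(n,d)$ is defined using only para-Hermitian Laurent polynomials.
\end{theorem}

\begin{proof}
Finiteness is part of Theorem \ref{thm:exist}. For the lower bounds we form direct sums, after adding real multiples of the identity to the blocks so that their spectra are disjoint. By Lemma \ref{lem:frames}, the indices of such a sum are the common indices of its blocks.

(a) Sums of the blocks $C_\ell$ give $N(n,d)\ge L(n)$. Theorem \ref{thm:exist}(a) gives equality for $d\le6$. For $d\ge7$, Proposition \ref{prop:four} gives $N(4,d)\ge Q_d\ge6>4=L(4)$.

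(b) Put $t=n+\tau_d$, so that $t\to\infty$. By \eqref{eq:pnt}, $\tau_d\log\tau_d\sim d^2/4$ as $d\to\infty$. Also $t\log t=n\log n+\tau_d\log\tau_d+O(t)$, with the convention $0\log0=0$. Hence
\[
t\log t\sim n\log n+d^2/4 ,
\]
and it suffices to show that $\log N(n,d)\sim\sqrt{t\log t}$. The upper bound follows from Theorem \ref{thm:exist} and \eqref{eq:pnt}, because
\[
\log K(d,\lfloor\log_2n\rfloor)=O\big((d^{5/6}+\log n)\log^2d\big)=o(d+\sqrt n).
\]
For the lower bound, let $x$ be the largest prime with $\sum_{p\le x}p\le t-4$. By Bertrand's postulate $t=\sum_{p\le x}p+O(x)$, so $x\sim\sqrt{t\log t}$. Since $n\ge4$, all prime factors of $Q_d$ are at most $x$. The other primes $p\le x$ have sum at most $n-4$. Take the direct sum of $G_d$, the blocks $C_p$ for these other primes, and enough constant blocks to reach size $n$. Its least index is $\prod_{p\le x}p=e^{(1+o(1))x}$.

(c) Let $A$ be decomposable and $n\le3$. The case $s=1$ is trivial, and the case $s=n$ is covered by Theorem \ref{thm:exist}(a). So let $n=3$ and $s=2$. The two eigenbundles have different ranks, so $\Gamma_1=\Gamma_2=\Z^d$. The one of rank $1$ is trivial by Proposition \ref{prop:triv}(a). Hence the other one, $F$, has $F\oplus\C$ trivial. We show that $[4]^*F$ is trivial.

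First, the fourth power map of $SU(2)$ extends to a map $\rho:SU(3)\to SU(2)$. Indeed, $SU(3)$ is obtained from $SU(2)$ by attaching a $5$-cell and an $8$-cell. The squaring map extends over the $5$-cell because $2\pi_4(S^3)=0$. The pointwise square of this extension extends over the $8$-cell because $2\pi_7(S^3)=0$.

Now let $0\le j<d$, and suppose that $F$ has become trivial on $\T^j$ after replacing $z_1,\dots,z_j$ by their fourth powers. On $\T^j\times S^1$ it then equals $E_g$, where $g\oplus1$ is null-homotopic in $U(3)$. In particular $\det g$ is null-homotopic. Dividing first columns by determinants, we may assume that $g$ takes values in $SU(2)$ and that the null-homotopy lies in $SU(3)$. Then $g^4=\rho\circ(g\oplus1)$ is null-homotopic. So replacing $z_{j+1}$ by $z_{j+1}^4$ makes the bundle trivial on $\T^{j+1}$, and induction completes the proof.
\end{proof}

\section{Application to arbitrary analytic normal matrices}\label{sec:blow}

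No extraction of roots diagonalizes the matrices of Example \ref{ex:two}. After blow-ups, the results of \cite{KP,Rainer,Grandjean,PR} give eigenvectors near each point. We show that one further finite covering gives global eigenvectors, so that Theorem \ref{thm:BN} also has an extension with no hypothesis on the normal matrix.

For an analytic vector-valued function $w$, let $\mathcal I(w)$ be the sheaf of ideals of real-valued analytic functions generated by the real and imaginary parts of its coordinates. If a nonzero stalk of $\mathcal I(w)$ is principal, then locally $w=f\eta$ with $f$ real and $\eta$ nowhere zero. The germ of $\eta/\|\eta\|$ is then determined up to sign.

We use Hironaka's principalization theorem \cite[Theorem 1.10]{BM}: a nonzero coherent sheaf of ideals on a compact connected real-analytic manifold becomes locally principal after finitely many blow-ups with smooth nowhere dense centres.

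\begin{theorem}\label{thm:blow}
Let $X$ be a compact connected real-analytic manifold, and let $A:X\to\C^{n\times n}$ be analytic with normal values. There are a finite composition $\sigma:\widetilde X\to X$ of blow-ups with smooth centres and an unramified covering $\pi:Y\to\widetilde X$ of degree at most $2^nn!$ such that
\[
A\circ\sigma\circ\pi=UDU^*,
\]
with $U$ unitary, $D$ diagonal, and both analytic on all of $Y$.
\end{theorem}

\begin{proof}
After principalizing $\mathcal I(\omega_A)$, we may assume that $A$ is principal. By Lemma \ref{lem:local}, the germs $\Pi_k$ then form a finite covering of $X$. Choose $v_1,\dots,v_n\in\C^n$ such that, at one base point and for every $k$, the vectors $\Pi_kv_1,\dots,\Pi_kv_{m_k}$ are independent, where $m_k$ is the rank of $\Pi_k$. By analytic continuation, their Gram determinant is not identically zero for any germ $\Pi_k$ at any point.

For $r\le m_k$, let $w_{k,r}$ be the component of $\Pi_kv_r$ orthogonal to $\Pi_kv_1,\dots,\Pi_kv_{r-1}$, multiplied by the Gram determinant of the latter vectors. It is a polynomial in the entries of $\Pi_k$ and their conjugates. Near every point we thus obtain $n$ analytic, pairwise orthogonal vectors with $Aw_{k,r}=\lambda_kw_{k,r}$. None of them is identically zero, and they are determined up to order. Hence $\prod_{k,r}\mathcal I(w_{k,r})$ is a globally defined nonzero coherent sheaf of ideals. Principalize it, and call the resulting manifold $\widetilde X$.

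In a local domain, the factors of a nonzero principal ideal are invertible, and hence principal. So on $\widetilde X$ each $w_{k,r}$ locally determines an analytic unit vector up to sign. By continuity, these unit vectors form an orthonormal basis of eigenvectors. Allowing all orders and signs gives $2^nn!$ germs of unitary matrices at each point of $\widetilde X$. These germs form a covering space $Y$, and evaluation of germs is the required map $U$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The theorem of Barbarino and Noferini extends to normal matrices on $\T^d$ under two conditions that are necessary and sufficient, and to all analytic normal matrices on compact manifolds if blow-ups are allowed. Landau's function is the exact bound on the index for up to six variables, and it fails from seven variables on. For $n\ge4$, each prime $p\le(d-1)/2$ acts like a $p$-cycle of eigenvalues that takes up no room in the matrix, and this leads to the asymptotic formula \eqref{eq:main}. We have not determined the exact value of $N(n,d)$ for $d\ge7$.

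\end{document}
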